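\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\capacity}{\operatorname{cap}}
\newcommand{\osc}{\operatorname*{osc}}
\numberwithin{equation}{section}
\begin{document}

\title[Julia set and boundary of the fast escaping set]{When is the Julia set of a quasiregular mapping the boundary of the fast escaping set?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Fletcher and Nicks conjectured that the Julia set of a quasiregular map of transcendental type is the boundary of its fast escaping set. We disprove this in every dimension and determine the rate of growth which forces equality. We also show that the Julia set always has positive capacity.
\end{abstract}
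\maketitle

\section{Introduction}
Let $d\geq 2$ and let $f\colon\R^d\to\R^d$ be a quasiregular map of \emph{transcendental type}, that is, with an essential singularity at~$\infty$. An iteration theory for such maps was set up by Bergweiler and Nicks~\cite{BN}, following~\cite{Bergw2013}. A point $x$ belongs to the \emph{Julia set} $J(f)$ if $\R^d\setminus\bigcup_{k\geq1}f^k(U)$ has capacity zero for each neighbourhood $U$ of~$x$. (Quasiregularity and capacity are reviewed in section~\ref{quasi}.) The Julia set is closed, non-empty and completely invariant~\cite{BN}. The components of its complement are called \emph{quasi-Fatou components}, and one of them is \emph{hollow} if its own complement has a bounded component.

Let $M(r,f)=\max_{|x|=r}|f(x)|$, let $M^n(r,f)$ be the $n$-th iterate of $r\mapsto M(r,f)$, and fix $R$ with $M^n(R,f)\to\infty$. The \emph{fast escaping set}
\[
A(f)=\{x\in\R^d\colon \exists L\in\N\;\forall n\in\N\colon |f^{n+L}(x)|\geq M^n(R,f)\}
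\]
was introduced for entire functions in~\cite{BH} and for quasiregular maps in~\cite{BDF}. It is independent of $R$ and non-empty, and its components are unbounded~\cite{BDF}.

Transcendental entire functions satisfy $J(f)=\partial A(f)$; see~\cite{BH,RS1}. Bergweiler, Fletcher and Nicks~\cite{BFN} proved that $J(f)\subset\partial A(f)$ for all quasiregular maps of transcendental type, with equality if
\begin{equation}\label{1a}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty.
\end{equation}
They remarked that it is enough for this lower limit to be greater than $(K_I(f)K_O(f))^{1/(d-1)}$, where $K_I(f)$ and $K_O(f)$ are the inner and outer dilatation, and they conjectured that no growth condition is needed. Nicks and Sixsmith~\cite[Theorem~1.6]{NS1} showed that a counterexample must have an unbounded hollow quasi-Fatou component. Both the conjecture and the existence of such components are posed as open questions in~\cite[Section~10.1]{BR}; see also~\cite{BuFN}. Our first result answers both questions.

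\begin{theorem}\label{thm1}
For every $d\geq2$ there exists a quasiregular map $f\colon\R^d\to\R^d$ of transcendental type which satisfies $J(f)\neq\partial A(f)$ and has an unbounded hollow quasi-Fatou component.
\end{theorem}

So some hypothesis is required, and we ask for the best one. Put
\[
H(f)=\bigl(K_I(f)K_O(f)\bigr)^{1/d}.
\]
For $d=2$ this is the usual dilatation of~$f$.

\begin{theorem}\label{thm2}
Let $f\colon\R^d\to\R^d$ be a quasiregular map of transcendental type with
\begin{equation}\label{1b}
\limsup_{n\to\infty}\frac{\log\log M^n(R,f)}{H(f)^n}=\infty.
\end{equation}
Then $J(f)=\partial A(f)$, and all hollow quasi-Fatou components of $f$ are bounded. Condition~\eqref{1b} holds if
\begin{equation}\label{1c}
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}>H(f),
\end{equation}
and it also holds if
\begin{equation}\label{1d}
\limsup_{r\to\infty}\frac{\log\log\log M(r,f)}{\log\log r}>0.
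\end{equation}
\end{theorem}

The \emph{order} of $f$ is $(d-1)\limsup_{r\to\infty}\log\log M(r,f)/\log r$. Thus \eqref{1d} covers all maps of positive order, while \eqref{1a} covers those of positive lower order. The constant in~\eqref{1c} is sharp, and equality cannot be allowed there.

\begin{theorem}\label{thm3}
For every $d\geq2$ there exists $H_d\geq1$, with $H_2=1$, such that if $\alpha>H_d$ and $1\leq\beta\leq\alpha$, then the map in Theorem~\ref{thm1} can be chosen with
\[
H(f)=\alpha\quad\text{and}\quad
\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\beta.
\]
\end{theorem}

In particular, no finite number can take the place of $\infty$ in~\eqref{1a}. If the dilatation is not restricted, we can say exactly which logarithmically convex lower bounds for the maximum modulus are sufficient.

\begin{theorem}\label{thm4}
Let $d\geq 2$ and let $\Psi\colon[1,\infty)\to[1,\infty)$ be increasing. Suppose that $\log\Psi(r)$ is convex in $\log r$ and that $\log\Psi(r)/\log r\to\infty$ as $r\to\infty$. Then the following are equivalent.
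\begin{itemize}
\item[(a)] Every quasiregular map $f\colon\R^d\to\R^d$ of transcendental type with $M(r,f)\geq\Psi(r)$ for all large $r$ satisfies $J(f)=\partial A(f)$.
\item[(b)] For large $R$ the iterates of $\Psi$ satisfy
\[
\limsup_{n\to\infty}\frac{\log\log\log\Psi^n(R)}{n}=\infty.
\]
\end{itemize}
\end{theorem}

In~\cite{BFN} the equation $J(f)=\partial A(f)$ was used to obtain $J(f^n)=J(f)$ under the hypothesis~\eqref{1a}. This consequence of the conjecture turns out to be true without any hypothesis.

\begin{theorem}\label{thm5}
Let $f\colon\R^d\to\R^d$ be a quasiregular map of transcendental type. Then $J(f)$ has positive capacity, $J(f)$ is perfect, and $J(f^n)=J(f)$ for all $n\in\N$.
\end{theorem}

This was proved in~\cite{BN} if $d=2$, if $f$ is locally Lipschitz, if $f$ does not have the pits effect, or if the local index is bounded on $J(f)$. The last two assertions are among those conjectured there to hold in general.

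The proof of Theorem~\ref{thm2} follows the plan of~\cite{BFN}. The exponent $1/d$ is obtained by using Hardy's inequality in place of a pointwise bound for averages of counting functions. Our examples start from power maps of increasing degree, glued along shells. Constructions of this kind appear in~\cite{DS,BuFN}, and shells mapped into one another are used in~\cite{NS1}, following Baker. The new step is to connect the shells inside the quasi-Fatou set by making one fast escaping orbit strongly attracting. For Theorem~\ref{thm5} we adapt the construction of equilibrium measures for uniformly quasiregular maps due to Okuyama and Pankka~\cite{OP}.

\section{Quasiregular maps}\label{quasi}
Our general reference is~\cite{Rickman}. A continuous map $f\colon\Omega\to\R^d$ in the Sobolev space $W^1_{d,\mathrm{loc}}(\Omega)$, where $\Omega\subset\R^d$ is a domain, is \emph{quasiregular} if there are $K_O,K_I\geq1$ with
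\[
|Df(x)|^d\leq K_OJ_f(x)\quad\text{and}\quad J_f(x)\leq K_I\,\ell(Df(x))^d\quad\text{a.e.}
\]
Here $J_f$ is the Jacobian, and $|Df(x)|$ and $\ell(Df(x))$ are the largest and smallest singular values of the derivative. The least such constants are $K_O(f)$ and $K_I(f)$, and $K(f)$ is the larger of the two. All three are submultiplicative under composition, so $H(f^k)\leq H(f)^k$.

A non-constant quasiregular map is open and discrete. It is differentiable with $J_f>0$ almost everywhere, it maps null sets to null sets, its branch set is a null set, and the change of variables formula holds for it~\cite[Chapters~I and~II]{Rickman}. Moreover, $J_f$ is locally in $L^p$ for some $p>1$; see~\cite{Martio}. We write $i(x,f)$ for the local index. A map $f$ of transcendental type takes all but finitely many values infinitely often, by Rickman's Picard theorem, and it satisfies
\begin{equation}\label{2a}
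\lim_{r\to\infty}\frac{\log M(r,f)}{\log r}=\infty;
\end{equation}
see~\cite[Lemmas~2.1 and~2.4]{BN}. All other non-constant quasiregular self-maps of $\R^d$ have finite degree.

A compact set $C$ has \emph{capacity zero} if, for some and hence for every bounded open set $G\supset C$, the infimum of $\int_G|\nabla u|^d$ over all non-negative $u\in C_0^\infty(G)$ with $u\geq1$ on $C$ is zero. A closed set has capacity zero if all its compact subsets do. Such a set has Hausdorff dimension zero~\cite[Corollary~VII.1.15]{Rickman}, so its complement is connected. A closed set covered by countably many compact sets of capacity zero has capacity zero. Quasiregular maps take compact sets of capacity zero to sets of capacity zero, by~\cite[Theorem~II.10.11]{Rickman}.

Let $B(x,r)$ be the open ball with centre $x$ and radius~$r$. We need two standard inequalities. The first is a capacitary form of Poincar\'e's inequality~\cite[Section~10.1]{Mazya}.

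\begin{lemma}\label{poincare}
Let $G$ be an open ball and $C\subset G$ a compact set of positive capacity. There exists $c>0$ such that $\int_G|u|^d\leq c\int_G|\nabla u|^d$ for all continuous $u\in W^1_d(G)$ which vanish on~$C$.
\end{lemma}

The second is Gehring's oscillation lemma~\cite{G}. In any dimension it follows by integrating the Sobolev embedding inequality on spheres with respect to the radius.

\begin{lemma}\label{oscillation}
There exists $c_0$, depending only on $d$, such that all continuous functions $u\in W^1_d(B(x_0,r))$ satisfy
\[
\int_0^r\Bigl(\osc_{\partial B(x_0,s)}u\Bigr)^d\,\frac{ds}{s}\leq c_0\int_{B(x_0,r)}|\nabla u|^d .
\]
\end{lemma}

\section{Weighted counting functions}\label{counting}
For a non-constant quasiregular map $F\colon\Omega\to\R^d$ and $\varphi\in C_0^\infty(\Omega)$ put
\[
F_*\varphi(y)=\sum_{x\in F^{-1}(y)}i(x,F)\varphi(x).
\]
By~\cite[Lemmas~14.30 and~14.31]{HKM}, this function is continuous, has compact support in $F(\Omega)$ and lies in $W^1_d(\R^d)$. Off a compact null set it is locally a finite sum of compositions of $\varphi$ with inverse branches of~$F$. Hence
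\begin{equation}\label{3a}
|\nabla F_*\varphi(y)|\leq\sum_{x\in F^{-1}(y)}\frac{|\nabla\varphi(x)|}{\ell(DF(x))}\quad\text{a.e.}
\end{equation}
For an open set $E\subset\Omega$ and any smooth $\varphi$, a change of variables gives
\begin{equation}\label{3b}
\int_{\R^d}\sum_{x\in F^{-1}(y)\cap E}\frac{|\nabla\varphi(x)|^d}{\ell(DF(x))^d}\,dy\leq K_I(F)\int_E|\nabla\varphi|^d.
\end{equation}

\begin{lemma}\label{energy}
Let $F\colon B(x_0,2r)\to\R^d$ be non-constant and quasiregular.
\begin{itemize}
\item[(i)] If $|F|\leq M$, where $M>1$, then
\[
\int_{B(x_0,r)}\bigl|\nabla\log^+|F|\bigr|^d\leq c_1H(F)^d(\log M)^d,
\]
with $c_1$ depending only on $d$.
\item[(ii)] If $F$ omits a compact set $C\subset B(0,\rho)$ of positive capacity, where $\rho\geq e$, then $w=\log\log\max\{|F|,\rho\}$ satisfies
\[
\int_{B(x_0,r)}|\nabla w|^d\leq c_2H(F)^d,
\]
with $c_2$ depending only on $d$, $C$ and $\rho$.
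\end{itemize}
\end{lemma}

\begin{proof}
Choose a non-negative $\eta\in C_0^\infty(B(x_0,2r))$ with $\eta=1$ in $B(x_0,r)$ and $|\nabla\eta|\leq2/r$. Put $u=(F_*(\eta^d))^{1/d}$. By~\eqref{3a} and H\"older's inequality,
\[
|\nabla(u^d)(y)|\leq d\,u(y)^{d-1}\Biggl(\sum_{x\in F^{-1}(y)}\frac{|\nabla\eta(x)|^d}{\ell(DF(x))^d}\Biggr)^{1/d}\quad\text{a.e.}
\]
We use this and~\eqref{3b} to estimate the gradient of $(u^d+\varepsilon)^{1/d}$, and let $\varepsilon\to0$. This shows that $u\in W^1_d(\R^d)$ and
\begin{equation}\label{3c}
\int_{\R^d}|\nabla u|^d\leq K_I(F)\int|\nabla\eta|^d\leq cK_I(F),
\end{equation}
where $c$ depends only on $d$. For a Borel function $\sigma\geq0$ we also have
\begin{equation}\label{3d}
\int_{B(x_0,r)}\sigma(|F|)^d|DF|^d\leq K_O(F)\int_{\R^d}\sigma(|y|)^du(y)^d\,dy,
\end{equation}
by $|DF|^d\leq K_O(F)J_F$ and a change of variables. We write $y=e^s\xi$ with $|\xi|=1$. Then $dy/|y|^d=ds\,d\xi$ and $\iint|\partial_s u(e^s\xi)|^d\,ds\,d\xi\leq\int|\nabla u|^d$.

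In case (i) let $\sigma(t)=1/t$ for $t>1$ and $\sigma(t)=0$ otherwise. As $u(e^s\xi)=0$ for $s\geq\log M$, we have, for almost all $\xi$,
\[
\int_0^{\infty}u(e^s\xi)^d\,ds\leq(\log M)^d\int_0^\infty|\partial_su(e^s\xi)|^d\,ds.
\]
Integrating over $\xi$ and using \eqref{3c} and~\eqref{3d} we obtain~(i).

In case (ii) let $\sigma(t)=1/(t\log t)$ for $t>\rho$ and $\sigma(t)=0$ otherwise. Put $\zeta(y)=\min\{1,\max\{0,|y|-1\}\}$. Hardy's inequality says that $\int_0^\infty|p(s)/s|^d\,ds\leq2^d\int_0^\infty|p'(s)|^d\,ds$ if $p$ is locally absolutely continuous on $[0,\infty)$ and $p(0)=0$. With $p(s)=(\zeta u)(e^s\xi)$ it yields
\[
\int_{|y|>\rho}\frac{u(y)^d\,dy}{(|y|\log|y|)^d}\leq2^d\int_{\R^d}|\nabla(\zeta u)|^d
\leq4^d\int_{\R^d}|\nabla u|^d+4^d\int_{B(0,\rho)}u^d.
\]
Since $u=0$ on $C$, Lemma~\ref{poincare} bounds the last term by a multiple of $\int|\nabla u|^d$. Now (ii) follows from \eqref{3c} and~\eqref{3d}.
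\end{proof}

The next lemma is an inequality of Harnack type. Harnack's inequality itself~\cite{GLM} does not apply directly, because $\log|f^k|$ need not be bounded below in the quasi-Fatou set. Put $\Lambda(y)=\log\log\max\{|y|,e\}$.

\begin{lemma}\label{harnack}
Let $f\colon\R^d\to\R^d$ be quasiregular of transcendental type. If $x_1$ and $x_2$ lie in the same quasi-Fatou component, then
\[
\Lambda(f^k(x_1))-\Lambda(f^k(x_2))=O\bigl(H(f)^k\bigr)\quad\text{as }k\to\infty.
\]
\end{lemma}

\begin{proof}
The conclusion defines an equivalence relation. By connectedness it is therefore enough to prove it for $x_1\notin J(f)$ and all $x_2$ near~$x_1$. There exist $r>0$ and a compact set $C$ of positive capacity which all iterates omit in $B(x_1,4r)$. Choose $\rho\geq e$ with $C\subset B(0,\rho)$, put $F=f^k$ and define $w$ as in Lemma~\ref{energy}. Then $|w-\Lambda\circ F|\leq\log\log\rho$.

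Let $G=B(x_1,s)$ with $s<2r$. As $F$ is open, $w$ attains its maximum over $\overline G$ on~$\partial G$. The same is true of its minimum. For otherwise $m=\min_{\partial G}|F|$ exceeds $\rho$ and $F(G)$ meets $B(0,m)$. Since $\partial F(G)\subset F(\partial G)$, this gives $F(G)\supset B(0,m)\supset C$, a contradiction.

So if $x_2\in B(x_1,r)$ and $r<s<2r$, then the oscillation of $w$ on $\partial B(x_1,s)$ is at least $|w(x_1)-w(x_2)|$. Lemmas~\ref{oscillation} and~\ref{energy} now give
\[
|w(x_1)-w(x_2)|^d\log2\leq c_0c_2H(f)^{kd}.\qedhere
\]
\end{proof}

We also need a minimum modulus estimate of a familiar kind; compare~\cite[Section~8]{BN}.

\begin{lemma}\label{minmod}
Let $f\colon\R^d\to\R^d$ be quasiregular of transcendental type and of order zero. Then $\min_{|x|=r}|f(x)|>r$ for arbitrarily large~$r$.
\end{lemma}

\begin{proof}
Suppose not, and fix $\lambda>1$. If $r$ is large and $r\leq s\leq\lambda r$, then by~\eqref{2a} the oscillation of $\log^+|f|$ on $\partial B(0,s)$ is at least $\frac12\log M(r,f)$. By Lemmas~\ref{oscillation} and~\ref{energy},
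\[
\bigl(\tfrac12\log M(r,f)\bigr)^d\log\lambda\leq c_0c_1H(f)^d\bigl(\log M(2\lambda r,f)\bigr)^d.
\]
If $\lambda$ was chosen large enough, then $\log M(2\lambda r,f)\geq2\log M(r,f)$ for all large~$r$. Hence $f$ has positive order, a contradiction.
\end{proof}

\section{Construction of the examples}\label{construction}
We write points of $\R^d$ as $(v,t)$ with $v\in\R^{d-1}$ and $t\in\R$, and put $e_d=(0,1)$. We use a Zorich map $Z(v,t)=e^th(v)$; see~\cite[Section~6.5.4]{IM}. For $d=2$ take $h(v)=(\sin v,\cos v)$, so that $K(Z)=1$. For $d\geq3$ and $v\in[-1,1]^{d-1}$ put
\[
h(v)=\frac{(v,q(v))}{|(v,q(v))|},\quad\text{where}\quad q(v)=\min\bigl\{1,\,2-2\max_i|v_i|\bigr\}.
\]
This is a bi-Lipschitz map of the cube onto the upper unit hemisphere. It is extended to $\R^{d-1}$ by repeated reflection in the faces of the cubes in the domain and in the equatorial hyperplane in the range. In both cases $Z$ is a quasiregular map onto $\R^d\setminus\{0\}$ with $|Z(v,t)|=e^t$ and $Z(0,t)=e^te_d$. On the cylinder $\{|v|<1/2\}$ it is smooth and injective, with values in the upper half-space, and
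\begin{equation}\label{4a}
DZ(v,t)=e^t\bigl(\mathrm{Id}+O(|v|)\bigr)\quad\text{as }v\to0.
\end{equation}

For odd $n\in\N$, Mayer's \emph{power map}~\cite{Mayer} is defined by $P_n(0)=0$ and $P_n(Z(x))=Z(nx)$. This makes sense because, for $d\geq3$, the fibres of $Z$ are the orbits under products of an even number of reflections in hyperplanes $\{v_i=m\}$ with $m$ odd, and $x\mapsto nx$ takes such hyperplanes to such hyperplanes. The map $P_n$ is quasiregular of degree $n^{d-1}$, with $K(P_n)\leq K(Z)^2$ and $P_n(\lambda x)=\lambda^nP_n(x)$ for $\lambda>0$. We put
\[
H_d=K(Z)^4.
\]

\begin{lemma}\label{block}
Let $K>K(Z)^2$. There exist $a\geq1$ and a quasiregular map $Q\colon\R^d\to\R^d$ with $K(Q)\leq K$ such that $Q(y)=y$ for $|y|\leq e^{-a}$, $Q(y)=P_3(y)$ for $|y|\geq e^a$, and $Q(se_d)\neq0$ for $s>0$.
\end{lemma}

\begin{proof}
Fix $\chi\in C_0^\infty(B(0,2))$ with $\chi=1$ in $B(0,1)$. For small $\varepsilon>0$ put
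\[
\tau(y)=y+\chi(\varepsilon y)e_d+\chi(y/\varepsilon)\bigl(Z(y)-e_d-y\bigr).
\]
Since $Z(0)=e_d$ and $DZ(0)=\mathrm{Id}$, we have $\sup|D\tau-\mathrm{Id}|=O(\varepsilon)$. So for small $\varepsilon$ the map $\tau$ is a diffeomorphism of $\R^d$ with $K(\tau)^2K(Z)^2\leq K$. It equals $Z$ near $0$ and the identity near~$\infty$. Thus $\tau^{-1}\circ P_3\circ\tau$ equals $y\mapsto3y$ near $0$ and $P_3$ near~$\infty$. Moreover, $\tau$ maps the line $\R e_d$ increasingly onto itself, so $|P_3(\tau(se_d))|>1=|\tau(0)|$ for $s>0$. Hence $Q(y)=3^{-3/2}(\tau^{-1}\circ P_3\circ\tau)(\sqrt3\,y)$ has the required properties.
\end{proof}

All our examples come from the following result.

\begin{lemma}\label{main}
Let $\alpha>H_d$ and let $1=n_0\leq n_1\leq\dots$ be powers of $3$ such that $n_k\to\infty$ and
\begin{equation}\label{4b}
\sum_{k=1}^\infty\frac{\log n_k}{\alpha^k}<\infty.
\end{equation}
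Then there exists a map $f$ as in Theorem~\ref{thm1} with $K_I(f)=\alpha$ and $K_O(f)=\alpha^{d-1}$. Moreover, there are $c>0$, an increasing sequence $(t_k)_{k\geq0}$ and a convex function $T$ on $[t_0,\infty)$ such that
\begin{equation}\label{4c}
T(t_k)=t_{k+1},\quad T'(t_k)=n_k,\quad t_{k+1}\sim c\,n_0\cdots n_{k-1}
\end{equation}
and $\log M(e^t,f)=T(t)+O(1)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $Q$ and $a$ from Lemma~\ref{block} with $K=\alpha/K(Z)^2$. By compactness there exist $0<\theta<1/(12a)$ and $b>0$ such that
\begin{equation}\label{4d}
|Q(Z(v,t))|\geq e^{-b}\quad\text{for }|v|\leq3a\theta\text{ and }|t|\leq a.
\end{equation}
Write $n_k=3^{j_k}$. Choose $t_0$ with $(\alpha-1)t_0>6a+b$, and put $t_1=\alpha t_0$ and
\begin{equation}\label{4e}
t_{k+1}=t_k+n_{k-1}(t_k-t_{k-1})+4a(j_k-j_{k-1})\quad\text{for }k\geq1.
\end{equation}
Then $t_{k+1}-t_k>6a+b$ for all $k\geq0$.

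\smallskip
\emph{Step 1: gluing power maps.} Let $L_0=[t_0,t_1-3a]$. For $k\geq1$ and $j_{k-1}\leq j<j_k$ let
\[
L_k=\Bigl[t_k-\frac{3a}{n_k},\,t_{k+1}-\frac{3a}{n_k}\Bigr]\quad\text{and}\quad
I_j=\Bigl[t_k-\frac{3a}{3^j},\,t_k-\frac{a}{3^j}\Bigr],
\]
and let $s_j$ be the midpoint of~$I_j$. These intervals $I_j$ fill the gap, if there is one, between $L_{k-1}$ and~$L_k$. So the $L_k$ and $I_j$ together tile $[t_0,\infty)$.

Let $T\colon\R\to\R$ be the continuous function which equals $\alpha t$ for $t\leq t_0$ and has slope $n_k$ on $L_k$, slope $3^j$ on the left half of $I_j$ and slope $3^{j+1}$ on the right half. It is convex on $[t_0,\infty)$ and increases by $a+3a=4a$ along each~$I_j$. Induction and~\eqref{4e} give
\begin{equation}\label{4f}
T(t)=t_{k+1}+n_k(t-t_k)\quad\text{for }t\in L_k.
\end{equation}
Put $g(0)=0$ and, for $x=Z(v,t)$,
\[
g(x)=\begin{cases}
Z(v,T(t))&\text{if }t\leq t_0,\\
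Z(n_kv,T(t))&\text{if }t\in L_k,\\
e^{T(s_j)}Q\bigl(Z(3^jv,3^j(t-s_j))\bigr)&\text{if }t\in I_j.
\end{cases}
\]
These three expressions are $|x|^{\alpha-1}x$, a constant multiple of $P_{n_k}(x)$, and a constant multiple of $Q(P_{3^j}(e^{-s_j}x))$, so they depend only on~$x$. The third equals $Z(3^jv,T(t))$ at the left endpoint of $I_j$ and $Z(3^{j+1}v,T(t))$ at the right endpoint. Thus the pieces agree on the spheres where they meet, and $g$ is quasiregular. For $|x|>e^{t_0}$ both dilatations of $g$ are at most $K(Q)K(Z)^2\leq\alpha$. For $|x|<e^{t_0}$ the inner dilatation is $\alpha$ and the outer dilatation is~$\alpha^{d-1}$. By~\eqref{4f} and the maximum principle we have, for $k\geq1$,
\begin{equation}\label{4g}
\log|g(x)|<t_{k+1}-3a\quad\text{if }\log|x|<t_k-3a/n_k.
\end{equation}
With $Z_k=e^{t_k}Z$ we also deduce from~\eqref{4f} that
\begin{equation}\label{4h}
g(Z_k(v,s))=Z_{k+1}(n_kv,n_ks)\quad\text{if }t_k+s\in L_k.
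\end{equation}

\smallskip
\emph{Step 2: making an orbit attracting.} Let $0<\delta<1/2$. For $k\geq1$ put
\[
\varepsilon_k=\frac{\delta}{2^kn_k},\quad\alpha_k=\alpha^{1-2^{-k}}\quad\text{and}\quad
\sigma_k(u)=\Bigl(\frac{|u|}{\varepsilon_k}\Bigr)^{\alpha_k-1}u.
\]
Define a quasiconformal homeomorphism $\phi$ of $\R^d$ by $\phi(Z_k(u))=Z_k(\sigma_k(u))$ for $|u|\leq\varepsilon_k$ and $k\geq1$, and $\phi(x)=x$ elsewhere. Our map is
\[
f=g\circ\phi.
\]
By~\eqref{4h},
\begin{equation}\label{4i}
f(Z_k(u))=Z_{k+1}(n_k\sigma_k(u))\quad\text{for }|u|\leq\varepsilon_k.
\end{equation}
Here both $u$ and $n_k\sigma_k(u)$ have norm at most $\delta2^{-k}$. By~\eqref{4a} we can fix $\delta$ so small that, for every $k$, the dilatations of $Z$ in $B(0,\delta2^{-k})$ are at most $(\alpha/\alpha_k)^{1/2}$. Since $K_I(\sigma_k)=\alpha_k$ and $K_O(\sigma_k)=\alpha_k^{d-1}$, it follows that $K_I(f)=\alpha$ and $K_O(f)=\alpha^{d-1}$.

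As $\alpha_k\cdots\alpha_i\geq\alpha^{i-k}$, condition~\eqref{4b} shows that
\[
y_k=\sum_{i=k}^\infty\frac{\log(1/\varepsilon_{i+1})}{\alpha_k\cdots\alpha_i}
\]
is finite. Put $r_k=\varepsilon_ke^{-y_k}\in(0,\varepsilon_k)$. We have $\alpha_ky_k=\log(1/\varepsilon_{k+1})+y_{k+1}$, and hence
\begin{equation}\label{4j}
|n_k\sigma_k(u)|\leq\Bigl(\frac{|u|}{\varepsilon_k}\Bigr)^{\alpha_k}<e^{-\alpha_ky_k}=r_{k+1}\quad\text{for }|u|<r_k.
\end{equation}

\smallskip
\emph{Step 3: an invariant set.} For $k\geq1$ define
\begin{align*}
S_k&=\{x\colon t_k+3a<\log|x|<t_{k+1}-3a\},\\
X_k&=Z_k(B(0,r_k)),\\
Y_k&=\{Z_k(v,s)\colon|v|<\theta|s|,\ |s|\leq3a\},
\end{align*}
and put $V=\{Z(v,t)\colon|v|<\theta r_1/2,\ t<t_1-3a\}$. So consecutive shells are joined by a double cone $Y_k$, whose vertex is covered by~$X_k$. Note that
\begin{equation}\label{4k}
Z_k(v,s)\in X_k\cup Y_k\quad\text{if }|v|<\theta r_k/2\text{ and }|s|\leq3a,
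\end{equation}
since for such points $|v|\geq\theta|s|$ implies $|(v,s)|<r_k$. We claim that
\[
W=V\cup\bigcup_{k=1}^\infty(S_k\cup X_k\cup Y_k)
\]
satisfies $f(W)\subset W$.

First, $f(X_k)\subset X_{k+1}$ by \eqref{4i} and~\eqref{4j}. On $S_k$ we have $f=g$ and $\log|x|\in L_k$, so $f(S_k)\subset S_{k+1}$ by \eqref{4f} and~\eqref{4g}. On $V$ we have $f(Z(v,t))=Z(v,T(t))$, so $f(V)\subset V\cup X_1\cup Y_1\cup S_1$ by \eqref{4g} and~\eqref{4k}.

It remains to consider $Y_k$. As $\sigma_k$ preserves rays from the origin, $\phi(Y_k)=Y_k$. So it suffices to show that $g(x)\in W$ for $x=Z_k(v,s)$ with $|v|<\theta|s|$ and $|s|\leq3a$. If $|s|\leq3a/n_k$, then $g(x)\in Y_{k+1}$ by~\eqref{4h}. If $s>3a/n_k$, then $g(x)\in S_{k+1}$ by \eqref{4h} and~\eqref{4g}. Now let $s<-3a/n_k$ and $t=t_k+s$. Either $t\in L_{k-1}$ and $\log|g(x)|=T(t)$, or $t\in I_j$ with $j_{k-1}\leq j<j_k$. In the second case $|3^jv|<3^j\theta|s|\leq3a\theta$, so that $\log|g(x)|\geq T(s_j)-b$ by~\eqref{4d}. Since $t$ and $s_j$ are at least $t_k-3a$, and since $T(t_{k-1})=t_k$ and all slopes of $T$ are at least~$1$, we find in both cases that
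\[
\log|g(x)|\geq T(t_k-3a)-b\geq t_k+(t_k-t_{k-1})-3a-b>t_k+3a.
\]
Together with~\eqref{4g} this gives $g(x)\in S_k$. The claim is proved.

\smallskip
\emph{Step 4: the Julia set.} The map $f$ is a multiple of $P_{n_k}$ on $S_k$. So it has infinite degree and is of transcendental type. The points of $W$ with $\bigl|\log|x|-t_1\bigr|<3a$ lie in $X_1\cup Y_1$ and hence in the upper half-space. Thus $W$ misses a ball around $-e^{t_1}e_d$. As $f(W)\subset W$, no interior point of $W$ lies in $J(f)$.

By~\eqref{4k}, the interior of $W$ contains the ray $\{se_d\colon s>0\}$. Hence this ray and all the shells $S_k$ lie in one quasi-Fatou component. This component is unbounded. It is hollow, since $J(f)$ is non-empty and each of its points is surrounded by some~$S_k$.

Since $\sigma_k$ preserves the hyperplane $\{s=0\}$, we have $|f(x)|=e^{t_{k+1}}$ whenever $|x|=e^{t_k}$ and $k\geq0$. Thus $M^k(e^{t_0},f)=e^{t_k}$ and $e^{t_0}e_d\in A(f)$. The point $\exp(t_0\alpha^{-m})e_d$ is mapped to $e^{t_0}e_d$ by $f^m$, so it lies in $A(f)$ too. As $m\to\infty$ these points tend to $e_d$, which is fixed by $f$ and so does not lie in $A(f)$. Therefore $e_d\in\partial A(f)\setminus J(f)$.

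\smallskip
\emph{Step 5: growth.} For $t\in L_k$ we have $\log M(e^t,g)=T(t)$. For $t\in I_j$ both sides lie between the values of $T$ at the endpoints of $I_j$, so they differ by at most~$4a$. At a point where $f\neq g$, both $\log|f|$ and $\log|g|$ are within $1$ of the same number~$t_{k+1}$. Thus $\log M(e^t,f)=T(t)+O(1)$.

Finally, put $N_k=n_0\cdots n_{k-1}$, with $N_0=1$. By~\eqref{4e},
\[
\frac{t_{k+1}-t_k}{N_k}=\frac{t_k-t_{k-1}}{N_{k-1}}+\frac{4a(j_k-j_{k-1})}{N_k}.
\]
The last terms are summable, since $j_k=O(\alpha^k)$ by~\eqref{4b} while $N_k^{1/k}\to\infty$. So $t_{k+1}-t_k\sim cN_k$ for some $c>0$. As $N_k/N_{k-1}\to\infty$, also $t_{k+1}\sim cN_k$. With~\eqref{4f} this proves~\eqref{4c}.
\end{proof}

\section{Proof of the theorems}
\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm3}]
Let $\alpha>H_d$ and $1\leq\beta\leq\alpha$. If $\beta=1$ take $n_k=3^k$, and if $\beta>1$ choose the $n_k$ so that $\log n_k\sim\beta^k/k^2$. Then \eqref{4b} holds, and Lemma~\ref{main} gives a map $f$ as in Theorem~\ref{thm1} with $H(f)=\alpha$.

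It remains to show that $\liminf_{t\to\infty}\log T(t)/\log t=\beta$. By~\eqref{4c} we have $\log T(t_k)/\log t_k=\log t_{k+1}/\log t_k\to\beta$, so the lower limit is at most~$\beta$. It is clearly at least~$1$. Suppose that $1<\gamma<\beta$. By convexity, $T(t)\geq t_{k+1}+n_k(t-t_k)$. The right side equals $t_{k+1}$ at $t=t_k$ and $(1+o(1))t_{k+2}$ at $t=t_{k+1}$. For large $k$ it thus exceeds the convex function $t^\gamma$ at both points, and hence between them. So the lower limit is at least~$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $H=H(f)$ and, for large $k$, let $\lambda_k=\log\log M^k(R,f)$. By~\eqref{2a} we have $\lambda_{k+1}-\lambda_k\to\infty$, and so $\lambda_k/k\to\infty$.

Suppose that one of the two conclusions fails. We claim that some quasi-Fatou component $U$ contains points $x_1$ and $x_2$ such that
\begin{equation}\label{5a}
|f^k(x_1)|\leq M^{k+m}(R,f)\quad\text{and}\quad|f^k(x_2)|\geq M^{k+m+1}(R,f)
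\end{equation}
for some integer $m$ and all large~$k$.

Assume first that $J(f)\neq\partial A(f)$. As $J(f)\subset\partial A(f)$ by~\cite[Theorem~1.1]{BFN}, some component $U$ contains points $x_1\notin A(f)$ and $x_2\in A(f)$. Let $L$ be associated with $x_2$ as in the definition of $A(f)$. We have $|f^{n+L+1}(x_1)|<M^n(R,f)$ for some $n$, and then for all larger $n$ by the maximum principle. This gives \eqref{5a} with $m=-L-1$.

Assume next that $U$ is an unbounded hollow component. Such a component is completely invariant~\cite[Theorem~1.4]{NS1}, and a periodic hollow component meets $A(f)$ by~\cite[Theorem~3]{NS2}. Take $x_1\in U\cap A(f)$, with associated $L$, and $m\in\N$ with $|x_1|\leq M^m(R,f)$. Then \eqref{5a} holds with $x_2=f^{L+m+1}(x_1)$.

By \eqref{5a} and Lemma~\ref{harnack} we have $\lambda_{k+1}-\lambda_k=O(H^k)$. Hence $H>1$, and summation gives $\lambda_k=O(H^k)$. This contradicts~\eqref{1b}.

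If \eqref{1c} holds, then there exists $\beta>H$ with $\lambda_{k+1}\geq\beta\lambda_k$ for large $k$, and \eqref{1b} follows. Finally, suppose that \eqref{1b} fails, so that $\log\lambda_k=O(k)$. For $M^k(R,f)\leq r\leq M^{k+1}(R,f)$ we then have
\[
\frac{\log\log\log M(r,f)}{\log\log r}\leq\frac{\log\lambda_{k+2}}{\lambda_k}\to0
\]
as $k\to\infty$. So \eqref{1d} fails as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Condition (b) does not depend on the choice of a large $R$, since $\Psi$ is increasing and $\Psi^n(R)\to\infty$. If (b) holds and $f$ is as in~(a), then $M^n(R,f)\geq\Psi^n(R)$ for large $R$, so Theorem~\ref{thm2} applies.

Suppose that (b) fails, and put $\psi(t)=\log\Psi(e^t)$. As $\psi$ is convex and $\psi(t)/t\to\infty$, there is a large $p_0$ such that $\psi(t)/t$ is increasing and at least $2$ for $t\geq p_0$. Put $p_{k+1}=\psi(p_k)$ and $q_k=p_{k+1}/p_k$. Then $q_k$ increases to~$\infty$, and $\log p_k=O(\kappa^k)$ for some $\kappa>1$. Let $n_0=1$, and for $k\geq1$ let $n_k$ be the power of $3$ with $4q_{2k}\leq n_k<12q_{2k}$. Then \eqref{4b} holds for $\alpha>\max\{\kappa^2,H_d\}$. Let $f$ be given by Lemma~\ref{main}. We have
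\[
t_{k+1}=O\Bigl(\prod_{i=0}^{k-1}12q_{2i}\Bigr)\quad\text{and}\quad p_{2k}=p_0\prod_{i=0}^{k-1}q_{2i}q_{2i+1},
\]
so $2t_{k+1}\leq p_{2k}$ for large~$k$. For large $k$ and $t_k\leq t\leq t_{k+1}$ the right derivatives therefore satisfy
\[
\psi'(t)\leq\frac{\psi(2t)}{t}\leq2q_{2k}\leq\frac{n_k}{2}\leq\frac{T'(t)}{2}.
\]
Hence $\log M(e^t,f)\geq2\psi(t)-O(1)$, and $M(r,f)\geq\Psi(r)$ for large~$r$. As $J(f)\neq\partial A(f)$, statement (a) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm5}]
Suppose that $J(f)$ has capacity zero. Then its complement is connected. This complement meets $A(f)$, which contains continua~\cite[Theorem~1.2]{BDF}. It also meets the set of points with bounded orbit, which has positive capacity~\cite[Theorem~1.4]{BN}. So it meets $\partial A(f)$, and $f$ has order zero by Theorem~\ref{thm2}.

By Lemma~\ref{minmod} there are arbitrarily large balls $G=B(0,r)$ with $f(\partial G)\cap\overline G=\emptyset$. All points of such a ball have the same number $N$ of preimages in $G$, counted with multiplicity. As $f$ takes some value infinitely often, we can fix $G$ so that $N>K_I(f)$ and $G\cap J(f)\neq\emptyset$. Let
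\[
G_k=\{x\colon f^j(x)\in G\text{ for }0\leq j\leq k\}.
\]
Then $f^k\colon G_k\to G$ is proper of degree~$N^k$. For $\varphi\in C^\infty(\R^d)$, $k\geq0$ and $y\in G$ put
\[
\varphi_k(y)=\frac1{N^k}\sum_{x\in f^{-k}(y)\cap G_k}i(x,f^k)\varphi(x).
\]
Near any point of $G$ we have $\varphi_k=N^{-k}(f^k)_*(\eta\varphi)$, where $\eta\in C_0^\infty(G_k)$ equals $1$ near the preimages of this point in~$G_k$. Thus $\varphi_k$ is continuous and locally in $W^1_d$, and it is clearly bounded. The sum has at most $N^k$ terms, so \eqref{3a}, H\"older's inequality and \eqref{3b} give
\begin{equation}\label{5b}
\int_G|\nabla\varphi_k|^d\leq\Bigl(\frac{K_I(f)}{N}\Bigr)^k\int_G|\nabla\varphi|^d.
\end{equation}

Let $\mu_k(\varphi)$ be the mean value of $\varphi_k$ over $G$, and let $|G|$ be the volume of~$G$. Since $\varphi_{k+1}(y)$ is the average of $\varphi_k$ over the $N$ preimages of $y$ in $G$, a change of variables yields
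\[
\mu_{k+1}(\varphi)-\mu_k(\varphi)=\frac1{N|G|}\int_{G_1}\bigl(\varphi_k-\mu_k(\varphi)\bigr)J_f.
\]
Recall that $J_f\in L^p(G)$ for some $p>1$. By the H\"older and Sobolev--Poincar\'e inequalities, the modulus of the right side is at most a constant times $\|\nabla\varphi_k\|_{L^d(G)}$. So \eqref{5b} shows that $\mu(\varphi)=\lim_{k\to\infty}\mu_k(\varphi)$ exists and that
\begin{equation}\label{5c}
|\mu(\varphi)|\leq|\mu_0(\varphi)|+c\,\|\nabla\varphi\|_{L^d(G)},
\end{equation}
with $c$ independent of~$\varphi$. The functional $\mu$ is linear, $\mu(1)=1$, and $\mu(\varphi)$ depends only on the values of $\varphi$ in~$G$.

Each point outside $J(f)$ has an open neighbourhood $U$ for which $C=\R^d\setminus\bigcup_{k\geq1}f^k(U)$ has positive capacity. Since $f^{-1}(C)\subset C$, we have $C\cap f^k(G)\subset f^k(C\cap G)$. As $G$ meets $J(f)$, the sets $f^k(G)$ cover $\R^d$ up to a set of capacity zero. Hence $C\cap G$ contains a compact set of positive capacity. If $\varphi\in C_0^\infty(U)$, then $\varphi_k$ vanishes on this set for all $k\geq1$, so $\mu(\varphi)=0$ by Lemma~\ref{poincare} and~\eqref{5b}. A partition of unity now shows that $\mu(\varphi)=0$ for all $\varphi\in C_0^\infty(\R^d\setminus J(f))$.

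It follows that $\mu(\varphi)=1$ for every $\varphi\in C_0^\infty(B(0,2r))$ which equals $1$ near $J(f)\cap\overline G$. But this set has capacity zero, so there are such functions for which $\int|\nabla\varphi|^d$, and hence also $|\mu_0(\varphi)|$, is arbitrarily small. This contradicts~\eqref{5c}. Thus $J(f)$ has positive capacity.

The other assertions follow by standard arguments; compare~\cite{Bergw2013,BN}. If $U\cap J(f)=\{x\}$ for an open set $U$, then by complete invariance $J(f)$ is covered by the orbit of $x$ and the set $\R^d\setminus\bigcup_{k\geq1}f^k(U)$. It then has capacity zero, which is impossible. So $J(f)$ is perfect.

Clearly $J(f^n)\subset J(f)$. For the converse we first show that $f(J(f^n))\subset J(f^n)$. Let $y\in J(f^n)$, let $U$ be an open neighbourhood of $f(y)$, and let $E$ be the complement of $\bigcup_{m\geq1}f^{mn}(f^{-1}(U))$. Then $E$ has capacity zero. A point not in $\bigcup_{m\geq1}f^{mn}(U)$ lies in $f(E)$ or is one of the finitely many values omitted by~$f$. Hence $f(y)\in J(f^n)$. Now let $x\notin J(f^n)$ and let $U$ be a neighbourhood of $x$ disjoint from $J(f^n)$. Then no set $f^{mn}(U)$ meets $J(f^n)$, and so, by what we have just shown, no set $f^k(U)$ does. Since $f^n$ is of transcendental type, $J(f^n)$ has positive capacity. Therefore $x\notin J(f)$.
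\end{proof}

\begin{remark}
The maps in Theorem~\ref{thm1} can grow as slowly as \eqref{2a} permits. Indeed, $T(t)\leq t_1+n_{k+1}t$ for $t_k\leq t\leq t_{k+1}$, and $t_k\geq k$. So if $\omega(r)\to\infty$ is given and $n_k\to\infty$ slowly enough, then $\log M(r,f)\leq\omega(r)\log r$ for large~$r$.
\end{remark}

\begin{remark}
For $d\geq3$ we cannot take $H_d=1$ in Theorem~\ref{thm3}, since a non-constant quasiregular self-map of $\R^d$ with dilatation close to $1$ is then a homeomorphism~\cite[Sections~III.3 and~VI.8]{Rickman}. We do not claim that our value of $H_d$ is the least possible one.
\end{remark}

\begin{remark}
For $\varepsilon>0$, Lemma~\ref{main} gives maps with $J(f)\neq\partial A(f)$ for which the quotient in~\eqref{1b} is comparable to $n^{-1-\varepsilon}$. We do not know whether \eqref{1b} can be weakened to the condition that the sum of these quotients diverges.
\end{remark}

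\end{document}
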